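\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\iwd}{\hat\phi^{iWD}}

\begin{document}
\title{\bf Sharp Limits on the Number of Data Blocks\\ in Distributed Estimation under Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many heterogeneous data blocks can be combined for efficient M-estimation of a common parameter. Suppose $N$ observations lie in $K$ blocks of average size $n$, and the expected score has H\"older smoothness $s>1$. The minimax mean squared error (MSE) is shown to be of order $N^{-1}+\{n\min(n,\log eK)\}^{-s}$ for all $n$ and $K$. The efficiency of the generalized method of moments is attainable if and only if $K=o(N^{1-1/s}\log N)$. The upper bounds are achieved in one round of communication, with $2+\delta$ moments and without a differentiable score, while the lower bounds hold even with access to the pooled data. For analytic scores, a variant of the estimator is efficient for $K$ up to $e^{cn}$, which is optimal apart from the constant $c$.
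\end{abstract}

\section{Introduction}

Data held by many separate owners often cannot be pooled, so that estimation has to rely on short summaries of the data blocks. Averaging local estimators reduces the variance but leaves the bias in place, and this limits the number $K$ of blocks relative to the block size $n$. The limit was studied in \cite{ZDW} for M-estimation, in \cite{VCC} for quantile regression and in \cite{DNC} for likelihood models with block-specific parameters.

Gu and Chen \cite{GC} considered M-estimation of a common parameter when each block also has a parameter of its own. Their weighted distributed (WD) estimator attains the variance of the generalized method of moments (GMM) estimator \cite{Hansen} if $K=o(n)$. Their main result is that a debiased version (dWD) does so if $K=o(n^2)$, that is, $K=o(N^{2/3})$ for the full sample size $N=nK$.

In panel data the same difficulty is the incidental parameter problem \cite{NS}, for which analytic and jackknife corrections are given in \cite{HN,DJ}. The widest ranges of $K$ that we know for general models come from higher-order Neyman orthogonality. Orthogonality of a fixed order $q$ leaves a bias of order $n^{-(q+1)/2}$, which allows $K=o(n^q)$. It was achieved for likelihood models in \cite{BJW}, and for moment-condition models by Bonhomme, Jochmans, Newey and Weidner \cite{BJNW}, using higher derivatives of the score. An exponentially small bias was obtained in \cite{BDPW} for average effects in likelihood models with finitely many outcomes. For panel quantile regression, where the score is discontinuous, the leading bias of order $n^{-1}$ was derived recently \cite{AHW,CW}. These results give sufficient conditions on $K$. They leave open how large $K$ can be for the best possible estimator.

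This paper answers that question. If the expected score has smoothness $s>1$, the minimax MSE is of order
\begin{equation}\label{eq:rate}
\frac1N+\frac1{(n\Lambda)^{s}},\qquad \Lambda=\min\{n,\log(eK)\},
\end{equation}
for all $n$ and $K$. As $n\to\infty$, the GMM efficiency is attainable if and only if $K=o(n^{s-1}\log^s n)$. With $s=q+1$ this enlarges the range $K=o(n^q)$ by the factor $\log^s n$, and shows that no further enlargement is possible. Under the assumptions of \cite{GC} the exact range is $K=o(N^{2/3}\log N)$. Only the expected score has to be smooth, so quantile regression is covered. For analytic scores we obtain efficiency when $\log K\le cn$ and impossibility when $\log K\ge Cn$, with no likelihood specification.

Several known devices enter the proofs. The root of the expected score is represented by an integral against an approximate delta function, as in Kac's formula \cite{Kac}. Exponentials of means are estimated by Poisson products \cite{Wagner,BPRF}. Debiasing through a band-limited approximation was used in \cite{ZL} for the Gaussian shift model, and our pilot is a median of group estimators \cite{NY}. The lower bound matches the moments of two priors \cite{LNS,CL}. Rates resembling the second term of \eqref{eq:rate} arise for this reason in estimating binomial mixing distributions \cite{VKVK,LK}.

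Section \ref{sec:pre} sets out the framework. Section \ref{sec:lower} shows what no estimator can do. Section \ref{sec:est} constructs the estimator and gives its MSE bound and asymptotic distribution. Section \ref{sec:an} treats analytic scores, and Section \ref{sec:dis} is a discussion. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:pre}

There are $K$ independent blocks. Block $k$ holds independent and identically distributed (IID) observations $X_{k,1},\dots,X_{k,n_k}$ with unknown distribution $F_k$. Write $N=\sum_kn_k$, $n=N/K$ and $\gamma_k=n_k/N$. A known objective function $M(x;\theta)$ depends on $\theta=(\phi^T,\lambda^T)^T\in\R^{p_1+p_2}$. Put $p=p_1+p_2$, and let $\Pi$ be the matrix with $\Pi\theta=\phi$. In block $k$ the expected objective is minimized over a known set $\Theta_k$ at $\theta_k^*=(\phi^{*T},\lambda_k^{*T})^T$. The target is the common parameter $\phi^*$.

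The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. We fix constants $R\ge2$, $\delta>0$ and $s>1$, and assume the following for every $k$.

\begin{assumption}\label{a1}(\textbf{Block sizes}) $n/R\le n_k\le Rn$.
\end{assumption}

\begin{assumption}\label{a2}(\textbf{Convexity}) The set $\Theta_k$ is compact and convex, with diameter at most $R$. Its interior contains $U_k=\{\theta:\|\theta-\theta_k^*\|\le1/R\}$, and $\|\phi^*\|\le R$. The function $M(x;\cdot)$ is convex and continuous on $\Theta_k$, with a jointly measurable subgradient $\psi(x;\theta)$ in the interior.
\end{assumption}

\begin{assumption}\label{a3}(\textbf{Moments}) $\E\|\psi(X_{k,1};\theta)\|^{2+\delta}\le R^{2+\delta}$ for $\theta\in U_k$.
\end{assumption}

Let $\Psi_k(\theta)=\E\psi(X_{k,1};\theta)$ be the expected score, and let $B_k=\nabla\Psi_k(\theta_k^*)$ be the Hessian of the expected objective. Define
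\[
\Sigma_k=\E\,\psi(X_{k,1};\theta_k^*)\psi(X_{k,1};\theta_k^*)^T,\qquad H_k=\Pi B_k^{-1}\Sigma_kB_k^{-1}\Pi^T .
\]

\begin{assumption}\label{a4}(\textbf{Non-degeneracy}) $\Psi_k(\theta_k^*)=0$, $B_k\succeq I_p/R$ and $H_k\succeq I_{p_1}/R$.
\end{assumption}

\begin{assumption}\label{a5}(\textbf{Smoothness}) On $U_k$, the partial derivatives of $\Psi_k$ of order at most $\lceil s\rceil-1$ exist and are bounded by $R$. Those of order $\lceil s\rceil-1$ are H\"older continuous with exponent $s-\lceil s\rceil+1$ and constant $R$.
\end{assumption}

Assumption \ref{a5} concerns $\Psi_k$ only. In quantile regression with bounded covariates, for instance, it holds when the conditional distribution function of the response is uniformly $s$-smooth.

Given $M$, the $\Theta_k$ and the $n_k$, let $\cP_s$ be the set of all $(F_1,\dots,F_K)$ satisfying Assumptions \ref{a1}--\ref{a5}. Throughout, $c$ and $C$ are positive constants that depend only on $(p,R,\delta,s)$ and may change from line to line.

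Put $V=\sum_k\gamma_kH_k^{-1}$. Then $(NV)^{-1}$ is the asymptotic variance of the GMM estimator \cite[Section 4.3]{GC}. We call $\hat\phi$ \emph{efficient} over a class if
\begin{equation}\label{eq:eff}
\sqrt N\,V^{1/2}(\hat\phi-\phi^*)\overset{d}{\to}\mathcal N(0,I_{p_1})
\end{equation}
along every sequence of models in the class.

\section{Number of Blocks versus Block Size}\label{sec:lower}

One might hope that the restriction on $K$ is a cost of limited communication. The following example shows that it persists when all the data are pooled. For $p_1=p_2=1$, let $\Theta_k=[-1,1]^2$ and
\begin{equation}\label{eq:M}
M(x;\phi,\lambda)=\tfrac12(\phi-x_1)^2+\tfrac12(\lambda-x_2)^2+bt\sin(\phi/t)\cos(\lambda/t).
\end{equation}
Here $x=(x_1,x_2,t,b)$ consists of two signs $x_1,x_2\in\{-1,1\}$ and two covariates $0<t\le1$ and $0\le b\le t/4$. For larger $p_1$ or $p_2$, take $\Theta_k=[-1,1]^p$ and add the squared-error loss of a further sign for each further coordinate.

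\begin{theorem}\label{thm:lower}
Let $p_1,p_2\ge1$, let $R$ exceed a constant depending on $(p,s)$, and let $M$ be the objective \eqref{eq:M}. Let the $n_k$ satisfy Assumption \ref{a1}.
\begin{enumerate}
\item[(a)] Every estimator $\hat\phi$ based on the pooled data satisfies
\[
\sup_{\cP_s}\E\|\hat\phi-\phi^*\|^2\ge c\{N^{-1}+(n\Lambda)^{-s}\}.
\]
\item[(b)] If $n\to\infty$ and $K/(n^{s-1}\log^sn)$ does not tend to zero, then no estimator is efficient over $\cP_s$. For $p_1=1$, no estimator even satisfies $NV(\hat\phi-\phi^*)^2\overset d\to\chi_1^2$ along every sequence in $\cP_s$.
\end{enumerate}
\end{theorem}

To see the mechanism, let $x_1$ have mean zero and let $x_2$ have mean $j\pi t$ for an integer $j$. Then $\phi^*$ is close to $-b$ for even $j$ and to $b$ for odd $j$. When $t$ is a small multiple of $(n\Lambda)^{-1/2}$, the $K$ blocks together cannot reveal whether all their indices $j$ are even or all are odd. Smoothness permits $b$ to be of order $t^s$, which gives the second term of \eqref{eq:rate}.

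\section{Integrated Weighted Distributed Estimator}\label{sec:est}

\subsection{Formulation}

To match Theorem \ref{thm:lower}, the estimator has to work at the scale $(n\Lambda)^{-1/2}$, which is finer than the error of a local M-estimator. We therefore integrate over $\theta$ instead of expanding around a preliminary value. The block index is dropped in this subsection and in the description of the pilot and the weight.

Fix an even $C^\infty$ function $\eta$ on $\R^p$ that is supported in the unit ball and equals one near the origin. Define
\[
\kappa_h(y)=(2\pi)^{-p}\int\eta(h\omega)e^{i\omega^Ty}\,d\omega .
\]
This kernel integrates to one and all its higher moments vanish. The substitution $y=\Psi(\theta)$ will show that
\[
\int(\Pi\theta-\phi^*)\,\kappa_h\{\Psi(\theta)\}\,d\theta=O(h^s),
\]
where the integral is over a neighbourhood of $\theta^*$. This is a nearly exact linear equation for $\phi^*$, and it does not involve $\lambda^*$ explicitly.

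The kernel in this equation can be estimated without bias. Let $m=n_k/4$, let $X_1',X_2',\dots$ be IID from $F$, and let $\nu$ be an independent Poisson variable with mean $m$. For a complex function $a(x)$, the product
\[
\cE(a)=\prod_{j=1}^{\nu}\{1+a(X_j')/m\}
\]
has expectation $\exp(\int a\,dF)$. Writing $\psi_\theta=\psi(\cdot\,;\theta)$, we see that the real quantity
\[
\hat\kappa(\theta)=(2\pi)^{-p}\int\eta(h\omega)\,\cE(i\omega^T\psi_\theta)\,d\omega
\]
is unbiased for $\kappa_h\{\Psi(\theta)\}$. Given a pilot estimator $\check\theta$, set
\begin{equation}\label{eq:T}
T(f)=\int_{\|\theta-\check\theta\|\le r}f(\theta)\hat\kappa(\theta)\,d\theta,\qquad T_0=T(1),\quad T_1=T(\Pi\theta).
\end{equation}
The radius $r\le1/(2R)$ is a constant, chosen so that for all models in the class
\begin{equation}\label{eq:r}
\|\nabla\Psi(\theta)-B\|\le1/(4R)\quad\text{whenever }\|\theta-\theta^*\|\le2r .
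\end{equation}
With a small constant $c_0$, the other tuning quantities are
\begin{gather}
\alpha=\min\Big\{s-1,\frac{\delta}{2+2\delta}\Big\},\qquad \ell=\lceil\min(8\log N,c_0n)\rceil,\nonumber\\
L=1+\frac{\alpha}{80sR^2}\min(\log K,c_0n),\qquad h=(mL)^{-1/2}.\label{eq:L}
\end{gather}
Note that $L$ is of the same order as $\Lambda$.

\subsection{Weights and aggregation in one round}

The pilot and the weight use the first $\lfloor n_k/2\rfloor$ observations of the block. For the pilot, take $\ell$ disjoint groups of these observations, of the largest possible equal size. Minimize the sample objective over $\Theta_k$ in each group, and let $\check\theta$ be the coordinatewise median of the $\ell$ minimizers.

The weight estimates $W=\det(B)H^{-1}$. The determinant compensates for the Jacobian of the substitution $y=\Psi(\theta)$. Divide the same observations into two nearly equal parts, and compute an M-estimator $\hat\theta$ from the first. On the second part, let $\hat\Psi$ be the average score and $\hat\Sigma$ the average of $\psi_{\hat\theta}\psi_{\hat\theta}^T$. Let $\hat B$ have columns $n^{1/4}\{\hat\Psi(\hat\theta+n^{-1/4}e_j)-\hat\Psi(\hat\theta)\}$, where the $e_j$ are the unit vectors. Then $\hat W$ is the matrix
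\[
\det(\hat B)\,(\Pi\hat B^{-1}\hat\Sigma\hat B^{-T}\Pi^T)^{-1}
\]
with its eigenvalues clipped to $[1/C_W,C_W]$. We put $\hat W=I$ if this matrix is undefined. The constant $C_W\ge1$ is such that the interval contains the eigenvalues of $W$ for all models in the class. We also fix $c_D>0$ with $2c_D\le1/(C_W\det B)$ for all models.

\medskip
\noindent\textbf{Algorithm 1: integrated weighted distributed (iWD) estimator.}
\begin{enumerate}
\item In block $k$, compute $\check\theta$ and $\hat W$ from the first $\lfloor n_k/2\rfloor$ observations. Call the remaining observations $X_1',X_2',\dots$. There are at least $2m$ of them.
\item Compute $T=(T_0,T_1)$. Let $\cA$ be the event that $\nu\le2m$, that $T$ is defined, and that $\|T\|\le e^{\ell/4}$.
\item Send $D_k=\cM[1_\cA\hat WT_0]$ and $Y_k=\cM[1_\cA\hat WT_1]$ to the server. Here $\cM$ averages over the $n_k$ cyclic shifts of the block and over the Poisson distribution of $\nu$, so it is a finite sum. Block 1 also sends its unshifted pilot $\check\theta_1$.
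\item Put $D=\sum_k\gamma_kD_k$ and $Y=\sum_k\gamma_kY_k$. Return $\iwd=D^{-1}Y$ if $D\succeq c_DI$, and $\iwd=\Pi\check\theta_1$ otherwise.
\end{enumerate}
If $n$ is below a constant $n_0$, we simply return $\Pi\theta$ for any $\theta\in\Theta_1$. As in \cite{GC}, each block sends one matrix of order $p_1$ and one vector, and sample splitting keeps the weight from creating bias. The cyclic averaging recovers the efficiency that splitting would lose.

\subsection{Results}

\begin{theorem}\label{thm:mse}
Under Assumptions \ref{a1}--\ref{a5}, for all $n$ and $K$,
\[
\E\|\iwd-\phi^*\|^2\le C\{N^{-1}+(n\Lambda)^{-s}\}.
\]
\end{theorem}

Together with Theorem \ref{thm:lower}(a), this identifies the minimax rate. The MSE is of order $N^{-1}$ until $K$ reaches the order $n^{s-1}\log^sn$. It then decreases like $(n\log K)^{-s}$, and it settles at $n^{-2s}$ once $\log K$ is of order $n$.

\begin{theorem}\label{thm:clt}
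Under Assumptions \ref{a1}--\ref{a5}, suppose that $n\to\infty$ and $K=o(n^{s-1}\log^sn)$. Then $\iwd$ is efficient over $\cP_s$ and $D-V\overset{P}{\to}0$. In particular,
\[
(\iwd-\phi^*)^T\Big\{\sum_{k=1}^Kn_kH_k^{-1}\Big\}(\iwd-\phi^*)\overset d\to\chi^2_{p_1}.
\]
\end{theorem}

For $n\to\infty$, the condition on $K$ is equivalent to $K=o(N^{1-1/s}\log N)$. By Theorem \ref{thm:lower}(b) it is also necessary. A confidence region needs no further communication: it consists of all $\phi$ for which $N(\iwd-\phi)^TD(\iwd-\phi)$ is below the chosen $\chi^2_{p_1}$ quantile.

The proof shows that Theorem \ref{thm:clt} also holds with $L=1+\alpha\log n/(20R^2)$. For $s\ge3/2$ this choice does not involve $s$, and the remaining constants can be chosen as for $s=3/2$. Thus one estimator is efficient up to the sharp limit for every $s\ge3/2$. If Assumption \ref{a5} holds for every $s$, then $K$ may be any power of $n$.

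We now return to the setting of \cite{GC}. We read its interior-point condition uniformly in $k$, so that a ball of fixed radius around $\theta_k^*$ lies in $\Theta_k$.

\begin{corollary}\label{cor}
Suppose Assumptions 1--6 of \cite{GC} hold with $v,v_1\ge2$, and $n\to\infty$. Then the iWD estimator with $s=2$ is efficient if $K=o(N^{1/2}\log N)$. If Assumption 7 of \cite{GC} also holds with $v\ge2$, then the iWD estimator with $s=3$ has MSE at most $C\{N^{-1}+(n\Lambda)^{-3}\}$, and it is efficient if $K=o(N^{2/3}\log N)$. Under the respective assumptions, no estimator can enlarge either range in general.
\end{corollary}

In comparison, the MSE bound for the dWD estimator in \cite[Theorem 4]{GC} is of order $N^{-1}+n^{-3}+Kn^{-\bar v}$, where $\bar v=\min(v,v_1/2)$ and $v,v_1\ge4$. Its last term grows with $K$ and has no counterpart in Corollary \ref{cor}.

\section{Analytic Scores and Exponentially Large $K$}\label{sec:an}

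For analytic scores a contour integral can replace the kernel. We suppose that $\psi(x;\cdot)$ is also given for complex arguments, and replace Assumption \ref{a5} by the following.

\begin{assumption}\label{a6}(\textbf{Analyticity}) For $F_k$-almost every $x$, the function $\psi(x;\cdot)$ is holomorphic on $\{z\in\CC^p:\|z-\theta_k^*\|<2/R\}$. On this ball $\E\|\psi(X_{k,1};z)\|^2\le R^2$.
\end{assumption}

Logistic regression with bounded covariates and bounded parameters is an example. Let $\cP_{\rm an}$ be the class defined by Assumptions \ref{a1}--\ref{a4} and \ref{a6}. Choose $r$ so that \eqref{eq:r} holds for complex $\theta$ as well, and let $\sigma$ be the uniform distribution on $\{u\in\CC^p:\|u\|=r\}$. In Algorithm 1, replace \eqref{eq:T} by
\begin{equation}\label{eq:Tan}
T(f)=\frac{r^{2p}}{(p-1)!}\,\mathrm{Re}\int_0^{m/(4R^3)}t^{p-1}\int f(\check\theta+u)\,\cE\big(-t\,\bar u^T\psi_{\check\theta+u}\big)\,d\sigma(u)\,dt .
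\end{equation}

\begin{theorem}\label{thm:an}
There are constants $c',C'>0$ for which the following hold.
\begin{enumerate}
\item[(a)] For all $n$ and $K$, the estimator based on \eqref{eq:Tan} has MSE at most $C(N^{-1}+e^{-cn})$ on $\cP_{\rm an}$.
\item[(b)] If $n\to\infty$ and $\log K\le c'n$, this estimator is efficient over $\cP_{\rm an}$ and $D-V\overset P\to0$.
\item[(c)] For the objective \eqref{eq:M}, with $p_1,p_2\ge1$ and $R$ large enough, every estimator has maximal MSE over $\cP_{\rm an}$ at least $c(N^{-1}+e^{-Cn})$. If $n\to\infty$ and $\log K\ge C'n$, no estimator is efficient over $\cP_{\rm an}$.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec:dis}

The admissible number of blocks is governed by the smoothness of the expected score. The restriction to one round of communication costs nothing in the minimax rate or in the range of efficiency. The lower bounds concern the worst objective in each class, and special models with exactly unbiased estimating equations for $\phi^*$ can do better.

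The results have three limitations. The constants $c'$ and $C'$ in Theorem \ref{thm:an} do not match. The tuning uses the bounds $R$ and $\delta$, and our constants are not optimized. Finally, the local statistics are integrals of dimension $2p$, and we have not studied their computation or their finite-sample behaviour.

\appendix
\section{Proofs}

In Sections \ref{A1}--\ref{A3} we assume $n\ge n_0$, with $n_0$ large. For $n<n_0$ the MSE bounds are trivial because $\Theta_1$ is bounded. The block index is omitted where possible. The symbol $o(1)$ denotes a quantity that tends to zero as $n\to\infty$, uniformly in $K$, $k$ and the model. We write $|a|_F=(\int\|a\|^2dF)^{1/2}$ and $\tau=1/\det B$, so that $\tau W=H^{-1}$.

Under Assumption \ref{a6}, the mean value inequality gives $\E\sup\|\psi(X;z)\|^2\le C$, where the supremum is over $\|z-\theta^*\|\le3/(2R)$. Hence $\Psi$ is holomorphic and bounded there. Cauchy's estimates then give \eqref{eq:r} for complex $\theta$, as well as Assumption \ref{a5} with $s=2$ and a larger constant. Section \ref{A1} therefore applies to both classes.

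\subsection{Auxiliary lemmas}\label{A1}

By \eqref{eq:r} and $B\succeq I/R$, on the ball $\|\theta-\theta^*\|\le2r$ we have
\begin{equation}\label{eq:bilip}
c\|\theta-\theta'\|\le\|\Psi(\theta)-\Psi(\theta')\|\le C\|\theta-\theta'\| .
\end{equation}
Let $t\le2r$ and $\|y\|\le t/(2R)$. The map $\theta\mapsto\theta-B^{-1}\{\Psi(\theta)-y\}$ is a contraction of the ball $\|\theta-\theta^*\|\le t$ into itself, so $\Psi(\theta)=y$ has a solution in that ball.

\begin{lemma}\label{lem:mod}
For $\theta\in U$ we have $|\psi_\theta-\psi_{\theta^*}|_F\le C\|\theta-\theta^*\|^\alpha$.
\end{lemma}

\begin{proof}
Let $g(v)=M(X;\theta^*+v)-M(X;\theta^*)-\psi(X;\theta^*)^Tv$. This function is convex and nonnegative, and $w=\psi(X;\theta^*+v)-\psi(X;\theta^*)$ is a subgradient of $g$ at $v$. Thus $g(v)\le w^Tv$, which gives $\E g(v)\le\Psi(\theta^*+v)^Tv\le C\|v\|^2$. If $\|v\|=t\le1/(2\sqrt pR)$, then
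\[
t\|w\|\le\sup_{\|v'\|\le2t}g(v')\le\sum_{j,\pm}g(\pm2\sqrt p\,te_j),
\]
because the convex hull of these $2p$ points contains the ball of radius $2t$. So $\E\|w\|\le Ct$. Interpolation between $L^1$ and $L^{2+\delta}$ gives $\|w\|_{L^2}\le Ct^{\delta/(2+2\delta)}$. For larger $t$ the claim follows from Assumption \ref{a3}.
\end{proof}

\begin{lemma}\label{lem:pilot}
We have $\|\check\theta-\theta^*\|\le C$ always, and $\PP(\|\check\theta-\theta^*\|>C\sqrt{\ell/n})\le e^{-\ell}$. Moreover, $\E\|\hat W-W\|=o(1)$.
\end{lemma}

\begin{proof}
Let $\hat\theta$ minimize the sample objective over $\Theta$ for a group of $g$ observations, and let $\hat\Psi$ be the average score of the group. For $t\le r/R$, choose $\theta_j^\pm$ within $2Rt$ of $\theta^*$ with $\Psi(\theta_j^\pm)=\pm te_j$. By Chebyshev's inequality, with probability at least $1-C/(gt^2)$,
\[
\|\hat\Psi(\theta_j^\pm)\mp te_j\|\le t/(2\sqrt p)\quad\text{for all $j$ and both signs.}
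\]
Put $v=\hat\theta-\theta^*$, and choose $j$ and the sign so that $\pm v_j\ge\|v\|/\sqrt p$. On the above event the subgradient inequality gives
\[
0\ge\hat\Psi(\theta_j^\pm)^T(\hat\theta-\theta_j^\pm)\ge t\|v\|/(2\sqrt p)-4Rt^2 ,
\]
so $\|v\|\le Ct$. Since also $\|v\|\le R$, we conclude that
\begin{equation}\label{eq:cheb}
\PP(\|\hat\theta-\theta^*\|>t)\le C/(gt^2)\quad\text{for all }t>0 .
\end{equation}

For the pilot, $g\ge cn/\ell$. Take $t=C\sqrt{\ell/n}$ so that the bound in \eqref{eq:cheb} is at most $(2e)^{-2}$. If $\|\check\theta-\theta^*\|>\sqrt p\,t$, then at least half of the groups have an error above $t$. This has probability at most $2^\ell(2e)^{-\ell}=e^{-\ell}$. The bound $\|\check\theta-\theta^*\|\le\sqrt pR$ always holds.

For the weight, $\hat\theta$ is uniformly consistent by \eqref{eq:cheb}. Condition on $\hat\theta$, with $\|\hat\theta-\theta^*\|\le r$. The entries of $\hat B$ have variance $O(n^{-1/2})$, and its mean is within $C(\|\hat\theta-\theta^*\|+n^{-1/4})^\alpha$ of $B$. The matrix $\hat\Sigma$ is an average of IID terms with bounded moments of order $1+\delta/2$. By Lemma \ref{lem:mod}, its mean is within $C\|\hat\theta-\theta^*\|^\alpha$ of $\Sigma$. So $\hat B$, $\hat\Sigma$ and $\hat W$ are uniformly consistent, and $\hat W$ is bounded.
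\end{proof}

Fix a constant $r_0\le r/2$ such that $\|\Psi(\theta)\|\le r/(4R)$ for $\|\theta-\theta^*\|\le r_0$, and let $\cG=\{\|\check\theta-\theta^*\|\le r_0\}$. We choose $c_0$ small enough that $\ell\le m/3$ and, by Lemma \ref{lem:pilot}, $\PP(\cG^c)\le e^{-\ell}$.

For the analysis we extend $X_1',X_2',\dots$ to an infinite IID sequence. This has no effect on $1_\cA T$. Define
\[
\cX(a)=e^{-\int a\,dF}\cE(a),\qquad I(a)=\frac1m\sum_{j\le\nu}a(X_j')-\int a\,dF .
\]

\begin{lemma}\label{lem:poi}
Let $a,b$ be complex functions with $|a|_F,|b|_F\le A$. Then $\E\cX(a)=1$, $\|I(a)\|_{L^2}=m^{-1/2}|a|_F$ and $\|\cX(a)\|_{L^2}=\exp\{|a|_F^2/(2m)\}$. Moreover,
\begin{align*}
\|\cX(a)-\cX(b)\|_{L^2}&\le m^{-1/2}|a-b|_F\,e^{1+A^2/m},\\
\|\cX(a)-1-I(a)\|_{L^2}&\le m^{-1}|a|_F^2\,e^{1+A^2/m}.
\end{align*}
\end{lemma}

\begin{proof}
For integrable $g$ we have $\E\prod_{j\le\nu}g(X_j')=\exp\{m\int(g-1)dF\}$. Taking $g=1+a/m$ and $g=|1+a/m|^2$ gives the two identities for $\cX$. The identity for $I$ is the variance formula for a compound Poisson sum.

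For any square-integrable $a'\ne0$, the function $\zeta\mapsto\cX(a+\zeta a')$ is entire. Apply Cauchy's formula on the circle $|\zeta|=\sqrt m/|a'|_F$, and then Minkowski's inequality. This gives
\[
\big\|\partial_\zeta^j\cX(a+\zeta a')|_{\zeta=0}\big\|_{L^2}\le j!\,(|a'|_F/\sqrt m)^j\,e^{1+|a|_F^2/m}.
\]
The two inequalities follow from Taylor's formula with $j=1$ and $j=2$, since $\cX(0)=1$ and $\partial_\zeta\cX(\zeta a)|_{\zeta=0}=I(a)$.
\end{proof}

\begin{lemma}\label{lem:cf}
Let $g$ be an injective holomorphic map into $\CC^p$, defined near the ball $\|z-\check\theta\|\le r$. Suppose that $g$ has a zero $z_0$ inside the ball, and that $\bar u^Tg(\check\theta+u)\ne0$ for $\|u\|=r$. Then, for $f$ holomorphic near the ball,
\[
r^{2p}\int\frac{f(\check\theta+u)}{\{\bar u^Tg(\check\theta+u)\}^p}\,d\sigma(u)=\frac{f(z_0)}{\det\nabla g(z_0)} .
\]
\end{lemma}

\begin{proof}
We use the Cauchy--Fantappi\`e formula \cite[Chapter IV]{Range}, which is as follows. Let $\Omega\subset\CC^p$ be a bounded domain with smooth boundary that contains $0$. Let $w:\partial\Omega\to\CC^p$ be smooth with $w(y)^Ty\ne0$, and let $\Phi$ be holomorphic near $\bar\Omega$. Then, for a constant $c_p$,
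\[
\Phi(0)=c_p\int_{\partial\Omega}\frac{\Phi(y)}{(w^Ty)^p}\sum_j(-1)^{j-1}w_j\bigwedge_{i\ne j}dw_i\wedge dy_1\wedge\dots\wedge dy_p .
\]
Take $\Omega$ to be the image of the ball under $g$, and take $\Phi=(f/\det\nabla g)\circ g^{-1}$. Put $w=\bar u$ at $y=g(\check\theta+u)$. On pulling back to the sphere, the Jacobian $\det\nabla g$ cancels. The remaining form does not depend on $g$ and is unitarily invariant, so it is a multiple of $\sigma$. The case $g(z)=z-\check\theta$, $f=1$ shows that the multiple is $r^{2p}$.
\end{proof}

\subsection{The local statistic}\label{A2}

Define
\[
S=T_1-\phi^*T_0=T(\Pi\theta-\phi^*),\qquad \xi=-\frac1m\sum_{j\le\nu}\Pi B^{-1}\psi(X_j';\theta^*).
\]
The bias $\beta$ and the relative error $\epsilon$ are
\[
(\beta,\epsilon)=\begin{cases}\big((nL)^{-s/2},\ e^{5R^2L}n^{-\alpha/2}\big)&\text{for \eqref{eq:T} under Assumption \ref{a5}},\\[2pt] \big(e^{-cn},\ n^{-1/2}\big)&\text{for \eqref{eq:Tan} under Assumption \ref{a6}}.\end{cases}
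\]

\begin{proposition}\label{prop}
On $\cG$, conditionally on the first half of the block,
\begin{align*}
\|\E S\|&\le C\beta, & \|S-\tau\xi\|_{L^2}&\le C\epsilon n^{-1/2},\\
|\E T_0-\tau|&\le Cn^{-\alpha/2}, & \|T_0-\tau\|_{L^2}&\le C\epsilon .
\end{align*}
\end{proposition}

\begin{proof}[Proof under Assumption \ref{a5}]
\emph{Step 1: change of variables.} On $\cG$, the window $\mathcal W=\{\|\theta-\check\theta\|\le r\}$ lies between the balls of radii $r/2$ and $3r/2$ around $\theta^*$. Let $G$ be the inverse of $\Psi$. Define $q_0=\det\nabla G$ and $q_1=(\Pi G-\phi^*)\det\nabla G$ on $\Psi(\mathcal W)$, and set both to zero elsewhere. With $f_0=1$ and $f_1=\Pi\theta-\phi^*$, every continuous $g$ satisfies
\[
\int_{\mathcal W}f_j(\theta)g\{\Psi(\theta)\}\,d\theta=\int q_j(y)g(y)\,dy .
\]
The functions $q_j$ are bounded, and $\Psi(\mathcal W)$ contains the ball $\|y\|\le r/(4R)$. On that ball $G$ has bounded H\"older norm of order $s$, by repeated differentiation of $\nabla G=(\nabla\Psi\circ G)^{-1}$.

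So $\Pi G-\phi^*$ has a Taylor expansion at zero with no constant term and remainder $O(\|y\|^s)$. Similarly, $\det\nabla G$ has one with remainder $O(\|y\|^{s-1})$. Multiplying the two expansions gives a polynomial $P$ of degree less than $s$, with $P(0)=0$, such that
\begin{equation}\label{eq:q}
\|q_1(y)-P(y)\|\le C\|y\|^s,\quad \|q_1(y)-\tau\Pi B^{-1}y\|\le C\|y\|^{1+\alpha},\quad |q_0(y)-\tau|\le C\|y\|^\alpha .
\end{equation}
These bounds hold on all of $\R^p$, because the $q_j$ and the coefficients of $P$ are bounded.

\emph{Step 2: bias.} We have $\E T(f_j)=\int q_j\kappa_h$. Here $\kappa_h(y)=h^{-p}\kappa_1(y/h)$, where $\kappa_1$ is a Schwartz function. Also $\int\kappa_h=1$ and $\int P\kappa_h=P(0)=0$. Hence \eqref{eq:q} gives $\|\E S\|\le Ch^s$ and $|\E T_0-\tau|\le Ch^\alpha$.

\emph{Step 3: decay of the estimated kernel.} For $y\in\R^p$ and $\theta\in U$, put
\[
Z(y,\theta)=(2\pi h)^{-p}\int\eta(v)\,e^{iv^Ty/h}\,\cX(iv^T\psi_\theta/h)\,dv ,
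\]
so that $\hat\kappa(\theta)=Z(\Psi(\theta),\theta)$. For complex $v$ with $\|v\|\le2$ we have $|iv^T\psi_\theta/h|_F^2/m\le4R^2L$. Lemmas \ref{lem:mod} and \ref{lem:poi}, together with $\sqrt L\le e^L$, give
\begin{gather*}
\|\cX(iv^T\psi_{\theta^*}/h)\|_{L^2}\le e^{5R^2L},\\
\|\cX(iv^T\psi_{\theta}/h)-\cX(iv^T\psi_{\theta^*}/h)\|_{L^2}\le Ce^{5R^2L}\|\theta-\theta^*\|^\alpha .
\end{gather*}
Both expressions are entire in $v$. By Cauchy's formula, their $v$-derivatives of any fixed order obey the same bounds on the unit ball, up to a constant factor. Let
\[
w_h(y)=e^{5R^2L}h^{-p}(1+\|y\|/h)^{-p-2}.
\]
Repeated integration by parts in $v$ yields
\begin{equation}\label{eq:Z}
\|Z(y,\theta^*)\|_{L^2}\le Cw_h(y),\qquad\|Z(y,\theta)-Z(y,\theta^*)\|_{L^2}\le C\|\theta-\theta^*\|^\alpha w_h(y).
\end{equation}

\emph{Step 4: linearization.} For $j=0,1$, we have $\|f_j(\theta)\|\le\|\theta-\theta^*\|^j$. Since $\alpha<1$,
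\[
\int\|y\|^{j+\alpha}w_h(y)\,dy\le Ce^{5R^2L}h^{j+\alpha}\le C\epsilon n^{-j/2}.
\]
By \eqref{eq:bilip}, the second bound in \eqref{eq:Z} and Minkowski's inequality, it follows that
\[
\Big\|T(f_j)-\int q_j(y)Z(y,\theta^*)\,dy\Big\|_{L^2}\le C\epsilon n^{-j/2}.
\]
By \eqref{eq:q} and the first bound in \eqref{eq:Z}, we may replace $q_0$ by $\tau$, and $q_1$ by $\tau\Pi B^{-1}y$, with an error of the same order.

For each realization, $Z(\cdot,\theta^*)$ is a Schwartz function with
\[
\int Z(y,\theta^*)e^{-i\omega^Ty}dy=\eta(h\omega)\cX(i\omega^T\psi_{\theta^*}).
\]
Take the value and the gradient at $\omega=0$, and use $\Psi(\theta^*)=0$. We obtain
\[
\int Z(y,\theta^*)\,dy=1,\qquad\int y\,Z(y,\theta^*)\,dy=-\frac1m\sum_{j\le\nu}\psi(X_j';\theta^*).
\]
This proves the two $L^2$ bounds.
\end{proof}

\begin{proof}[Proof under Assumption \ref{a6}]
For $\|u\|=r$, put $Q(u)=\bar u^T\Psi(\check\theta+u)$ and $a_u=-\bar u^T\psi_{\check\theta+u}$. Then $|a_u|_F\le rR$ and $\cE(ta_u)=e^{-tQ(u)}\cX(ta_u)$. On $\cG$, \eqref{eq:r} and the choice of $r_0$ give
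\[
\mathrm{Re}\,Q(u)\ge\bar u^TBu-\frac{r^2}{4R}-r\|\Psi(\check\theta)\|\ge\frac{r^2}{2R}.
\]
For $t\le m/(4R^3)$ we have $|ta_u|_F^2/m\le tr^2/(4R)$. Hence Lemma \ref{lem:poi} gives
\[
\big\|\cE(ta_u)-e^{-tQ(u)}\{1+tI(a_u)\}\big\|_{L^2}\le Cm^{-1}t^2e^{-tr^2/(4R)} .
\]
Insert this in \eqref{eq:Tan}, and extend the $t$-integral of the leading terms to infinity. The extension costs $O(e^{-cm})$. For $f\in\{f_0,f_1\}$ we find that $T(f)$ is the real part of
\begin{equation}\label{eq:exp}
r^{2p}\int\frac{f(\check\theta+u)}{Q(u)^p}\,d\sigma+p\,r^{2p}\int\frac{f(\check\theta+u)I(a_u)}{Q(u)^{p+1}}\,d\sigma
\end{equation}
plus a remainder of $L^2$ norm $O(m^{-1})$. By Lemma \ref{lem:cf}, the first term equals $\tau f(\theta^*)$. Since $\E\cE(ta_u)=e^{-tQ(u)}$, we also have $\E T(f)=\tau f(\theta^*)+O(e^{-cm})$. The second term of \eqref{eq:exp} has $L^2$ norm $O(m^{-1/2})$. This proves all the claims except the expansion of $S$.

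Let $\Xi(z)=m^{-1}\sum_{j\le\nu}\psi(X_j';z)-\Psi(z)$, so that $I(a_u)=-\bar u^T\Xi(\check\theta+u)$. For almost every realization and all sufficiently small $\varepsilon$, Lemma \ref{lem:cf} applies to $g=\Psi+\varepsilon\Xi$. The zero of this map is $\theta^*-\varepsilon B^{-1}\Xi(\theta^*)+O(\varepsilon^2)$. Differentiate the identity of Lemma \ref{lem:cf} at $\varepsilon=0$, with $f=f_1$. The left side gives the second term of \eqref{eq:exp}. Because $f_1(\theta^*)=0$, the right side gives $-\tau\Pi B^{-1}\Xi(\theta^*)=\tau\xi$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:mse}, \ref{thm:clt} and \ref{thm:an}(a),(b)}\label{A3}

In the H\"older case, \eqref{eq:L} gives
\begin{equation}\label{eq:eps}
\epsilon^2\le Cn^{-\alpha}\min(K,e^\ell)^{\alpha/(8s)} .
\end{equation}
So in both cases $n^{-1/2}\le\epsilon\le Ce^{\ell/16}$. We also have $e^{-\ell/8}\le N^{-1}+e^{-c_0n/8}\le C/n$. Let
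\[
\bar\zeta_k=-n_k^{-1}\sum_{i=1}^{n_k}\Pi B_k^{-1}\psi(X_{k,i};\theta_k^*),
\]
which has mean zero and covariance $H_k/n_k$.

\begin{lemma}\label{lem:block}
Write $Y_k-D_k\phi^*=H_k^{-1}\bar\zeta_k+\varrho_k$ and $D_k=\tau_k\cM[\hat W]+\Gamma_k$. Then
\begin{align*}
\|\E\varrho_k\|&\le C(\beta+e^{-\ell/8}), &\|\varrho_k\|_{L^2}&\le Cn^{-1/2}\{\epsilon+o(1)\},\\
\|\E\Gamma_k\|&=o(1), &\|\Gamma_k\|_{L^2}&\le C\epsilon .
\end{align*}
\end{lemma}

\begin{proof}
Every cyclic shift of the block has the same distribution. So $\cM$ preserves expectations and does not increase $L^2$ norms, and we may work with the unshifted block.

Proposition \ref{prop} gives $\|1_\cG T\|_{L^2}\le Ce^{\ell/16}$. Chernoff's bound gives $\PP(\nu>2m)\le e^{-m/3}\le e^{-\ell}$. By Markov's inequality, therefore, $\PP(\cG\setminus\cA)\le Ce^{-3\ell/8}$. With $\cB=\cA\cap\cG$, it follows that
\begin{equation}\label{eq:trunc}
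\PP(\cB^c)\le Ce^{-3\ell/8},\qquad\E\|1_{\cG\setminus\cA}T\|\le Ce^{-\ell/8},\qquad\|1_{\cA\setminus\cG}T\|_{L^2}\le e^{-\ell/4}.
\end{equation}
Thus replacing $1_\cA$ by $1_\cG$ changes $\E[1_\cA\hat WS]$ and $\E[1_\cA\hat WT_0]$ by $O(e^{-\ell/8})$. The event $\cG$ and the bounded matrix $\hat W$ depend only on the first half of the block. Proposition \ref{prop} now gives the two bounds on the means.

The bound on $\|\Gamma_k\|_{L^2}$ follows from Proposition \ref{prop}, \eqref{eq:trunc} and
\[
1_\cA T_0-\tau=1_\cB(T_0-\tau)-1_{\cB^c}\tau+1_{\cA\setminus\cG}T_0 .
\]
For $\varrho_k$, put $\xi'=\xi1\{\nu\le2m\}$ and write
\[
1_\cA\hat WS-H^{-1}\xi'=1_\cB\hat W(S-\tau\xi)+\tau(1_\cB\hat W-W)\xi'+1_{\cA\setminus\cG}\hat WS .
\]
The first term has $L^2$ norm at most $C\epsilon n^{-1/2}$, and the third at most $C/n$. The Marcinkiewicz--Zygmund inequality, applied given $\nu$, shows that $\|\xi'\|_{L^{2+\delta}}\le Cn^{-1/2}$. The factor $1_\cB\hat W-W$ is bounded and tends uniformly to zero in probability. By H\"older's inequality, the second term has $L^2$ norm $n^{-1/2}o(1)$.

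Finally, each observation occupies each position in exactly one shift. Therefore
\[
\cM[\xi']=m^{-1}\E[\nu1\{\nu\le2m\}]\,\bar\zeta_k=\{1-o(1)\}\bar\zeta_k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the MSE bounds]
The blocks are independent and $\gamma_k\le R/K$. Lemma \ref{lem:block} therefore gives
\begin{equation}\label{eq:rem}
\E\Big\|\sum_k\gamma_k\varrho_k\Big\|^2\le C\Big\{\frac{\epsilon^2+o(1)}N+\beta^2+e^{-\ell/4}\Big\}.
\end{equation}
Also $\E\|\sum_k\gamma_kH_k^{-1}\bar\zeta_k\|^2\le C/N$. On the event $D\succeq c_DI$ we have $\|\iwd-\phi^*\|\le c_D^{-1}\|Y-D\phi^*\|$, which these two bounds control.

Since $\tau_k\cM[\hat W]\succeq2c_DI$ always, the complementary event requires $\|\sum_k\gamma_k\Gamma_k\|>c_D$. For $n\ge n_0$, the mean of this sum has norm at most $c_D/2$. By Chebyshev's inequality, the event has probability at most $C\epsilon^2/K$. By Lemma \ref{lem:pilot}, its contribution to the MSE is at most $C(\ell/n)\epsilon^2/K+Ce^{-\ell}$. Altogether,
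\[
\E\|\iwd-\phi^*\|^2\le C\Big\{\frac{1+\ell\epsilon^2}N+\beta^2+e^{-c_0n/4}\Big\}.
\]
In the analytic case $\ell\epsilon^2=\ell/n\le C$, which proves Theorem \ref{thm:an}(a).

In the H\"older case, $\beta^2+e^{-c_0n/4}\le C(n\Lambda)^{-s}$, because $c\Lambda\le L$ and $\Lambda\le n$. If $K\le n^{4s}$, then \eqref{eq:eps} gives $\ell\epsilon^2\le Cn^{-\alpha/2}\log n\le C$. If $K>n^{4s}$, then \eqref{eq:eps} and $\ell\le Cn$ give
\[
\ell\epsilon^2/N\le CK^{-1/2}\le Cn^{-2s}\le C(n\Lambda)^{-s}.
\]
This proves Theorem \ref{thm:mse}.
\end{proof}

\begin{proof}[Proof of the limit distributions]
We first check that
\begin{equation}\label{eq:cond}
\epsilon\to0,\qquad N\beta^2\to0,\qquad Ne^{-\ell/4}\to0 .
\end{equation}
In the analytic case this holds when $\log K\le c'n$ with $c'$ small. In the H\"older case $K\le n^{4s}$ eventually, so $\epsilon\to0$ by \eqref{eq:eps}, and $Ne^{-\ell/4}\to0$. Moreover, $N\beta^2=Kn^{1-s}L^{-s}$. This is at most $n^{-(s-1)/2}$ if $K\le n^{(s-1)/2}$. Otherwise $L\ge c\log n$, and it tends to zero by the condition on $K$.

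For the alternative choice $L=1+\alpha\log n/(20R^2)$, we have $\epsilon=e^{5R^2}n^{-\alpha/4}$. So Lemma \ref{lem:block} and \eqref{eq:cond} remain valid for that choice.

By \eqref{eq:rem} and \eqref{eq:cond},
\[
\sqrt N(Y-D\phi^*)=\sqrt N\sum_k\gamma_kH_k^{-1}\bar\zeta_k+o_p(1).
\]
The leading term is $N^{-1/2}$ times a sum of $N$ independent centred vectors with bounded moments of order $2+\delta$. Its covariance is $V$, whose eigenvalues are bounded away from zero and infinity. Lyapunov's theorem gives $\sqrt NV^{-1/2}(Y-D\phi^*)\overset d\to\mathcal N(0,I)$.

Lemmas \ref{lem:pilot} and \ref{lem:block} give $\E\|D-V\|\le C\epsilon+o(1)\to0$. Since $V\succeq2c_DI$, we have $\iwd=D^{-1}Y$ with probability tending to one. Slutsky's lemma now gives \eqref{eq:eff}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:lower} and \ref{thm:an}(c)}\label{A4}

Any further signs are taken to be independent and symmetric, and they play no role. We therefore write the proof for $p_1=p_2=1$. The Hessian of the last term of \eqref{eq:M} has eigenvalues $-(b/t)\sin\{(\phi\pm\lambda)/t\}$. So the Hessian of $M$ lies between $\frac34I$ and $\frac54I$.

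\emph{The term $N^{-1}$.} Take $t=1$, $b=0$ and independent signs, with $\E x_2=0$ and $\E x_1=\phi^*=\pm1/(4\sqrt N)$. The two laws of the pooled data have Kullback--Leibler divergence at most $3/16$. By Pinsker's inequality their total variation distance is below $1/2$. The two-point bound gives a maximal MSE of at least $c/N$ in both classes.

\emph{The models.} Let $\bar n=\max_kn_k$. For $\cP_s$, take
\[
J=\min\{\lceil\log_2(2K)\rceil,\bar n+1\},\qquad t=\frac1{\pi\sqrt{8\bar nJ}},\qquad b=\frac{t^s}4 .
\]
For $\cP_{\rm an}$, take $J=\bar n+1$, the same formula for $t$, and $b=te^{-2/t}/4$. For $j=0,\dots,J$, let $F^{(j)}$ have these fixed covariates and independent signs, with $\E x_1=0$ and $\E x_2=j\pi t$. Note that $j\pi t\le\{J/(8\bar n)\}^{1/2}\le1/2$. The score is
\[
\psi=\big(\phi-x_1+b\cos(\phi/t)\cos(\lambda/t),\ \ \lambda-x_2-b\sin(\phi/t)\sin(\lambda/t)\big)^T .
\]
Let $\Delta\in[b/2,b]$ solve $\Delta=b\cos(\Delta/t)$. Under $F^{(j)}$, the expected score vanishes at $\lambda^*=j\pi t$ and $\phi^*=-(-1)^j\Delta$. At this point $B=\{1+(b/t)\sin(\Delta/t)\}I$. Hence $H=\{1+(b/t)\sin(\Delta/t)\}^{-2}$, which does not depend on $j$.

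When $b=t^s/4$, the derivatives of order $i$ of the trigonometric part of $\psi$ are $O(t^{s-i})$. For $i=\lceil s\rceil-1$, their increments are at most
\[
Ct^{s-i}\min(1,\|\theta-\theta'\|/t)\le C\|\theta-\theta'\|^{s-i}.
\]
When $b=te^{-2/t}/4$, the trigonometric part is bounded by one on complex balls of radius one with real centre. So for large $R$, any assignment of indices of equal parity to the $K$ blocks is a model in the respective class.

\emph{The priors.} Draw the indices of the blocks independently from the binomial$(J,1/2)$ distribution, conditioned to be even under the first prior and odd under the second. Then $\phi^*=-\Delta$ under the first prior and $\phi^*=\Delta$ under the second. Let $\PP_0$ and $\PP_1$ be the resulting laws of the pooled data.

Only the signs $x_2$ are informative. In block $k$ their probability function is $P_\lambda(z)=\prod_{i\le n_k}(1+\lambda z_i)/2$. The total variation distance between the two mixtures in this block is
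\[
2^{-J}\Big\|\sum_{j=0}^J(-1)^j\binom JjP_{j\pi t}\Big\|_1\le2^{-J}(\pi t)^J\sup_{0\le\lambda\le1/2}\|\partial_\lambda^JP_\lambda\|_1 .
\]
This is zero if $J>n_k$. Otherwise $\partial_\lambda^JP_\lambda/P_\lambda$ is $J!$ times the elementary symmetric polynomial of degree $J$ in the variables $z_i/(1+\lambda z_i)$. Under $P_\lambda$ these variables are independent and centred, with variance $(1-\lambda^2)^{-1}\le4/3$. By the Cauchy--Schwarz inequality,
\[
\|\partial_\lambda^JP_\lambda\|_1\le J!\binom{n_k}J^{1/2}(4/3)^{J/2}\le(4\bar nJ/3)^{J/2}.
\]
The distance in each block is thus at most $2^{-J}6^{-J/2}\le4^{-J}$, and it is zero if $J=\bar n+1$. Summing over the blocks gives
\begin{equation}\label{eq:tv}
\mathrm{TV}(\PP_0,\PP_1)\le1/(4K).
\end{equation}

\emph{The MSE.} By \eqref{eq:tv}, $\PP_0(\hat\phi\ge0)+\PP_1(\hat\phi<0)\ge3/4$. So the maximal MSE is at least $3\Delta^2/8$. We have $\Delta^2\ge c(n\Lambda)^{-s}$ for $\cP_s$, and $\Delta^2\ge ce^{-Cn}$ for $\cP_{\rm an}$. This proves the MSE lower bounds.

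\emph{Failure of efficiency.} Under the condition of Theorem \ref{thm:lower}(b), pass to a subsequence on which $K/(n^{s-1}\log^sn)$ is bounded away from zero. Then $K\to\infty$, and $N\Delta^2$ is bounded away from zero. Indeed, $\Lambda\le C\log n$ if $K\le n^{4s}$, while $N\Delta^2\ge cKn^{1-2s}$ in general. The same two conclusions hold for $\cP_{\rm an}$ if $\log K\ge C'n$ with $C'$ large.

Suppose that $N(\hat\phi-\phi^*)^2/H\overset d\to\chi_1^2$ along every sequence of models, as \eqref{eq:eff} would imply. The convergence is then uniform over the supports of the priors. The numbers $\omega=\pi\sqrt{H/N}/(2\Delta)$ are bounded, and the cosine is even. Hence both
\[
\E_0\cos\frac{\pi(\hat\phi+\Delta)}{2\Delta}\qquad\text{and}\qquad\E_1\cos\frac{\pi(\hat\phi-\Delta)}{2\Delta}
\]
equal $e^{-\omega^2/2}+o(1)$, which is bounded away from zero. But the two integrands are negatives of each other, so by \eqref{eq:tv} the sum of the two expectations tends to zero. This is a contradiction. \qed

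\subsection{Proof of Corollary \ref{cor}}

Assumptions 1--4 and 6 of \cite{GC} give our Assumptions \ref{a1}, \ref{a2} and \ref{a4}. In their Assumption 5, $\psi\psi^T$ is Lipschitz with a coefficient $B(x)$. So $\|\psi(x;\theta)\|^2\le\|\psi(x;\theta_k^*)\|^2+CB(x)$ near $\theta_k^*$, which gives Assumption \ref{a3} with $\delta=2$.

The same assumption makes $\nabla\Psi_k$ Lipschitz. As $\Psi_k$ is bounded on a ball of fixed radius, so is $\nabla\Psi_k$. This is Assumption \ref{a5} with $s=2$. Their Assumption 7 makes $\nabla^2\Psi_k$ Lipschitz, which gives $s=3$. Theorems \ref{thm:mse} and \ref{thm:clt} now apply.

For the converse, consider the models of Section \ref{A4} with $s=2$ or $s=3$. On the support of the data, the derivatives of $M$ up to order $s+1$ are uniformly bounded. These models therefore satisfy the respective assumptions of \cite{GC} for all $v$ and $v_1$, and the proof of Theorem \ref{thm:lower}(b) applies. \qed

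\begin{thebibliography}{99}\small
\bibitem{AHW} Arellano, M., Higgins, A. and Weidner, M. (2026). Quantile methods in large panels with fixed effects. arXiv:2610.38665.
\bibitem{BPRF} Beskos, A., Papaspiliopoulos, O., Roberts, G. O. and Fearnhead, P. (2006). Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. \emph{J. R. Stat. Soc. B} 68, 333--382.
\bibitem{BDPW} Beyhum, J., Dhaene, G., Pakel, C. and Weidner, M. (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.
\bibitem{BJNW} Bonhomme, S., Jochmans, K., Newey, W. K. and Weidner, M. (2026). Higher-order Neyman orthogonality in moment-condition models. arXiv:2605.10842.
\bibitem{BJW} Bonhomme, S., Jochmans, K. and Weidner, M. (2024). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.
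\bibitem{CL} Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.
\bibitem{CW} Chiang, H. D. and Wu, W. B. (2026). Bias correction and inference for panel quantile regression. arXiv:2610.36443.
\bibitem{DJ} Dhaene, G. and Jochmans, K. (2015). Split-panel jackknife estimation of fixed-effect models. \emph{Rev. Econ. Stud.} 82, 991--1030.
\bibitem{DNC} Duan, R., Ning, Y. and Chen, Y. (2022). Heterogeneity-aware and communication-efficient distributed statistical inference. \emph{Biometrika} 109, 67--83.
\bibitem{GC} Gu, J. and Chen, S. X. (2022). Weighted distributed estimation under heterogeneity. arXiv:2209.06482, whose numbering we follow. Published as: Distributed statistical inference under heterogeneity, \emph{J. Mach. Learn. Res.} 24(387), 1--57 (2023).
\bibitem{HN} Hahn, J. and Newey, W. (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} 72, 1295--1319.
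\bibitem{Hansen} Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica} 50, 1029--1054.
\bibitem{Kac} Kac, M. (1943). On the average number of real roots of a random algebraic equation. \emph{Bull. Amer. Math. Soc.} 49, 314--320.
\bibitem{LK} Lee, J. and Kennedy, E. H. (2026). Minimax rates for learning smooth populations of parameters. arXiv:2610.04135.
\bibitem{LNS} Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.
\bibitem{NY} Nemirovsky, A. S. and Yudin, D. B. (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.
\bibitem{NS} Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.
\bibitem{Range} Range, R. M. (1986). \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}. Springer.
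\bibitem{VKVK} Vinayak, R. K., Kong, W., Valiant, G. and Kakade, S. (2019). Maximum likelihood estimation for learning populations of parameters. \emph{Proc. 36th Int. Conf. Mach. Learn.}
\bibitem{VCC} Volgushev, S., Chao, S.-K. and Cheng, G. (2019). Distributed inference for quantile regression processes. \emph{Ann. Statist.} 47, 1634--1662.
\bibitem{Wagner} Wagner, W. (1987). Unbiased Monte Carlo evaluation of certain functional integrals. \emph{J. Comput. Phys.} 71, 21--33.
\bibitem{ZDW} Zhang, Y., Duchi, J. C. and Wainwright, M. J. (2013). Communication-efficient algorithms for statistical optimization. \emph{J. Mach. Learn. Res.} 14, 3321--3363.
\bibitem{ZL} Zhou, F. and Li, P. (2019). A Fourier analytical approach to estimation of smooth functions in Gaussian shift model. arXiv:1911.02010.
\end{thebibliography}

\end{document}
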